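\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand\AND{\quad\text{and}\quad}
\newcommand\C{\mathbb C}
\newcommand\de{\delta}
\newcommand\Dom{\mathcal D}
\newcommand\la{\lambda}
\newcommand\mm{\mathsf m}
\newcommand\res{\mathsf{res}}
\newcommand\uno{\mathbf{1}}

\numberwithin{equation}{section}

\newtheoremstyle{mythm}{9pt}{9pt}{\itshape}{0pt}{\bfseries}{}{ }
  {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\newtheoremstyle{mydef}{9pt}{9pt}{\normalfont}{0pt}{\bfseries}{}{ }
  {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}

\theoremstyle{mythm}
\newtheorem{thm}[equation]{Theorem.}
\newtheorem{pro}[equation]{Proposition.}
\newtheorem{lem}[equation]{Lemma.}

\theoremstyle{mydef}
\newtheorem{rmk}[equation]{Remark.}

\begin{document}
\title[Dipoles and boundary representations on trees]
{A short proof of the boundary representation of $\la$-harmonic and
polyharmonic functions on trees}
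\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Picardello and Woess showed that on a countable tree, locally finite or not, the
eigenfunctions of a nearest neighbour transition operator are the Poisson transforms
of distributions on the boundary, provided that the eigenvalue $\la$ lies in the
resolvent set and the Green function has no zero on the diagonal. We give a short
proof. The difference of the Martin kernels with poles at a vertex and at its
predecessor vanishes outside the branch at that vertex. Hence every function on the
tree has a unique expansion in these differences, and the eigenvalue equation says
exactly that the coefficients form a distribution. Differentiation in $\la$ gives the
representation of $\la$-polyharmonic functions. The identity behind the support
property also shows in a few lines that, under a transitive group action, only
$\la=0$ can violate the condition on the diagonal.
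\end{abstract}

\maketitle
\baselineskip 15pt

\section{Introduction}\label{sec:intro}

Let $P=\bigl(p(x,y)\bigr)$ be a stochastic matrix indexed by the vertices of a
countable tree $T$, whose positive entries are exactly those where $x$ and $y$ are
neighbours. Every vertex has degree at least $2$, and the degree may be infinite.
Write $\Dom$ for the vector space of those $f:T\to\C$ for which
$$
Pf(x)=\sum_y p(x,y)f(y)
$$
converges absolutely at each $x$. A function $h\in\Dom$ with $Ph=\la h$ is called
\emph{$\la$-harmonic.} The problem is to write all such functions as integrals of the
\emph{$\la$-Martin kernel} $K(x,\xi|\la)$ against finitely additive
\emph{distributions} on the boundary of $T$.

The subject begins with {\sc Cartier}~\cite{Ca}, who treated locally finite trees and
positive eigenvalues. Complex eigenvalues on homogeneous trees were studied by
{\sc Mantero and Zappa}~\cite{MaZa} and by {\sc Fig\`a-Talamanca and
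Steger}~\cite{FiSt}. Infinite degrees, with $\la=1$, are covered by
{\sc Woess}~\cite[\S 9.D]{W-Markov}, and Schr\"odinger operators on trees of bounded
degree by {\sc Anantharaman and Sabri}~\cite{AS}. The general result for $P$ is due to
{\sc Picardello and Woess}~\cite[Thm.~3.7]{PW1}; it is restated as Theorem
\ref{thm:general} below.

The proofs in \cite{W-Markov}, \cite{AS}, \cite{PW1}, and in the axiomatic treatment
\cite{PW2}, share one plan. They start from a system of weights on the edges, such as
the first passage generating functions, which are multiplicative along geodesics and
satisfy a quadratic recursion. In \cite{PW1} these relations are obtained for large
$|\la|$ and then continued analytically. Four things are then checked in turn: that the
transform of a distribution is $\la$-harmonic, that a candidate inverse $\nu^h$ is
additive, that the transform of $\nu^h$ is $h$, and that no other distribution has
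this transform.

The proof given here needs neither the recursion nor analytic continuation, and it
settles the four points at once. Cutting off the Green function at one edge shows that
the \emph{dipole}
$$
D_y=\frac{G(\cdot,y|\la)}{G(o,y|\la)}-\frac{G(\cdot,y^-|\la)}{G(o,y^-|\la)}
$$
vanishes outside the branch at $y$, but not at $y$. (Here $o$ is the root and $y^-$ is
the predecessor of $y$.) So \emph{every} function on $T$ is uniquely of the form
$\sum_y c(y)D_y\,$. Since $\la I-P$ sends each dipole to two point masses, the sum is
$\la$-harmonic precisely when $c$ is a distribution. It is then the Poisson transform
of $c$.

Several ingredients have precedents. The cut-off formula is an instance of the
geometric resolvent identity of spectral theory. The numbers $D_y(x)$, for $y$ between
$o$ and $x$, occur in the summation by parts in \cite[(3.6)]{PW1}. The idea of
representing arbitrary functions, and recognising the harmonic ones afterwards, goes
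back to \cite{Ca}; see also {\sc Zucca}~\cite{Zu}. Closest in spirit is the proof of
{\sc Bux, Hilgert and Weich}~\cite{BHW}, who define a boundary value map on all
functions and show that it turns the eigenvalue equation into additivity. They work in
bounded degree with an explicit horocyclic kernel, which yields the eigenfunctions of
simple random walk when the tree is homogeneous. Our contribution is to use the
supports of the dipoles in place of the calculus of edge weights.

The same tools give the other two theorems of \cite{PW1}. In \S\ref{sec:invariance} we
prove algebraically that the Green function of a transitive walk can vanish on the
diagonal only at $\la=0$. In \S\ref{sec:poly} we obtain the representation of
$\la$-polyharmonic functions, whose prototype is due to {\sc Cohen, Colonna,
Gowrisankaran and Singman}~\cite{CCGS}. No result of the works just discussed is used in
the proofs.

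\section{Basic facts}\label{sec:basic}

We write $x\sim y$ for neighbours and $\pi(x,y)$ for the geodesic between two vertices.
If $x\sim y$, then $T_{x,y}=\{v: y\in\pi(x,v)\}$ is the part of $T$ on the $y$-side of
the edge $[x,y]$. Fix a root $o$. Each $y\ne o$ has one neighbour $y^-$ on $\pi(o,y)$,
and we call $y$ a \emph{successor} of $y^-$. The \emph{branch} at $y$ is
$T_y=\{v: y\in\pi(o,v)\}$, so that $T_o=T$ and otherwise $T_y=T_{y^-,y}\,$.
The \emph{boundary} $\partial T$ is the set of geodesic rays starting at $o$, and the
\emph{arc} $\partial T_y$ consists of the rays through $y$. For $\xi\in\partial T$, the
last vertex of $\pi(o,x)$ that lies on $\xi$ is denoted by $x\wedge\xi$.

There is a unique positive measure $\mm$ on $T$ with $\mm(o)=1$ and
$\mm(x)p(x,y)=\mm(y)p(y,x)$. It is standard that $\ell^2(T,\mm)\subset\Dom$ and that $P$
is a bounded self-adjoint operator on $\ell^2(T,\mm)$, with norm
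$\rho=\limsup_n p^{(n)}(x,y)^{1/n}$, where $p^{(n)}(x,y)$ are the entries of $P^n$; see
\cite[\S 10]{W-RW}. For $\la$ in its resolvent set $\res(P)$, the \emph{Green function}
is
$$
G(\cdot,y|\la)=(\la I-P)^{-1}\de_y\in\ell^2(T,\mm)\,.
$$
When $|\la|>\rho$, it is given by the Neumann series
\begin{equation}\label{eq:series}
G(x,y|\la)=\sum_{n\ge 0}p^{(n)}(x,y)\,\la^{-n-1}\,.
\end{equation}
The walk is \emph{$\rho$-transient} if these series converge at $\la=\rho$, and then
they define $G(x,y|\pm\rho)$ as well. We omit $\la$ from the notation while it is fixed.
In all these cases,
\begin{equation}\label{eq:green}
G(\cdot,y)\in\Dom\,,\quad (\la I-P)\,G(\cdot,y)=\de_y\,,\quad
\mm(x)G(x,y)=\mm(y)G(y,x)\,.
\end{equation}
On $\res(P)$, the last identity holds because the resolvent inherits from $P$ the
symmetry with respect to the bilinear form $\sum_x f(x)g(x)\mm(x)$. At $\pm\rho$, all
three statements are read off from the absolutely convergent series \eqref{eq:series}.

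Let $\res^*(P)$ be the set of $\la\in\res(P)$ such that $G(x,x|\la)\ne0$ for every $x$.
We call $\la$ \emph{admissible} if $\la\in\res^*(P)$, or if $\la=\pm\rho$ and the walk
is $\rho$-transient. In the second case, too, $G(x,x|\la)\ne0$: a return to $x$ takes an
even number of steps, so the non-zero terms of \eqref{eq:series} all have the same sign.

Everything below comes from the following identity.

\begin{lem}\label{lem:cut}
Let $\la\in\res(P)$, or $\la=\pm\rho$ in the $\rho$-transient case. If $x\sim y$ and
$w\notin T_{x,y}\,$, then for all $v\in T$,
$$
\uno_{T_{x,y}}(v)\,G(v,w)=p(y,x)\,G(x,w)\,G(v,y)-p(x,y)\,G(y,w)\,G(v,x)\,.
$$
\end{lem}

\begin{proof}
Let $\la\in\res(P)$, and let $\varphi\in\ell^2(T,\mm)$ be the left hand side as a
function of $v$. We have $(\la I-P)G(\cdot,w)=0$ on $T_{x,y}\,$, and $[x,y]$ is the only
edge leaving that set. Hence
$$
(\la I-P)\varphi=p(y,x)\,G(x,w)\,\de_y-p(x,y)\,G(y,w)\,\de_x\,.
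$$
Now apply $(\la I-P)^{-1}$. For the values $\pm\rho$, let $\la\to\pm\rho$ with
$|\la|>\rho$ and use dominated convergence in \eqref{eq:series}.
\end{proof}

\section{The Poisson-Martin integral representation}\label{sec:intrep}

Throughout this section, $\la$ is admissible. Take $w=o$ and $x=y^-$ in Lemma
\ref{lem:cut}, multiply by $\mm(y)$, and use the symmetry of $P$ and $G$. The result is
\begin{equation}\label{eq:cut}
\uno_{T_y}(v)\,\mm(y)\,G(v,o)=p(x,y)\bigl(G(o,x)\,G(v,y)-G(o,y)\,G(v,x)\bigr)\,.
\end{equation}
At $v=y$ the left hand side equals $G(o,y)$. Thus $G(o,y)=0$ would force
$G(o,x)G(y,y)=0$. By induction on the distance from the root, \emph{$G(o,y)\ne0$ for all
$y$.} We may therefore define the \emph{$\la$-Martin kernel}
$$
K(x,\xi|\la)=\frac{G(x,x\wedge\xi)}{G(o,x\wedge\xi)}\,,\qquad x\in T,\ \xi\in\partial T,
$$
and the \emph{dipoles}
$$
D_y=\frac{G(\cdot,y)}{G(o,y)}-\frac{G(\cdot,y^-)}{G(o,y^-)}\,,\qquad y\in T.
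$$
Here and below, terms involving $y^-$ are left out when $y=o$.

\begin{lem}\label{lem:dipole}
The function $D_y$ vanishes outside $T_y\,$, and on $T_y$ it is a non-zero multiple of
$G(\cdot,o)$. In particular, $D_y(y)\ne0$. Moreover,
\begin{equation}\label{eq:dipole}
(\la I-P)D_y=\frac{\de_y}{G(o,y)}-\frac{\de_{y^-}}{G(o,y^-)}\,.
\end{equation}
\end{lem}

\begin{proof}
The first statement is clear for $y=o$. For $y\ne o$, divide \eqref{eq:cut} by
$p(x,y)G(o,x)G(o,y)$. Formula \eqref{eq:dipole} is immediate from \eqref{eq:green}.
\end{proof}

A \emph{distribution} is a complex function $\nu$ on the collection of arcs such that
\begin{equation}\label{eq:add}
\nu(\partial T_x)=\sum_{y:\,y^-=x}\nu(\partial T_y)\qquad\text{for every }x\in T,
\end{equation}
with absolute convergence. This is the same as a function $c(x)=\nu(\partial T_x)$ on the
vertices that satisfies \eqref{eq:add}: two vertices have the same arc only if one
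descends from the other along a path without branching, and on such a path $c$ is
constant. The integral with respect to $\nu$ is the usual finitely additive one. It is
defined on the finite linear combinations of indicator functions of arcs, by linearity
and $\int\uno_{\partial T_y}\,d\nu=\nu(\partial T_y)$.

The sum of the dipoles along $\pi(o,x\wedge\xi)$ telescopes, so that
\begin{equation}\label{eq:telescope}
K(x,\xi|\la)=\sum_{y\in\pi(o,x)}D_y(x)\,\uno_{\partial T_y}(\xi)\,.
\end{equation}
As $D_y(x)=0$ for $y\notin\pi(o,x)$, the \emph{Poisson transform} of $\nu$ is
\begin{equation}\label{eq:transform}
\int_{\partial T}K(\cdot,\xi|\la)\,d\nu(\xi)=\sum_{y\in T}\nu(\partial T_y)\,D_y\,,
\end{equation}
a finite sum at each vertex. We shall apply $P$ to such sums term by term. This is
obviously allowed when $T$ is locally finite, and the next lemma covers infinite degrees.

\begin{lem}\label{lem:termwise}
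For each $y\in T$, let $u_y\in\Dom$ vanish outside $T_y\,$. Then $f=\sum_y u_y$ lies in
$\Dom$ if and only if $\sum_{y:\,y^-=x}|Pu_y(x)|<\infty$ for all $x$. In that case,
$Pf=\sum_y Pu_y\,$.
\end{lem}

\begin{proof}
Fix $x$, and put $g=\sum_{y\in\pi(o,x)}u_y\in\Dom$. If $y\notin\pi(o,x)$, then $T_y$
contains no neighbour of $x$ unless $y^-=x$, in which case it contains only the neighbour
$y$. Accordingly $Pu_y(x)=0$, or $Pu_y(x)=p(x,y)u_y(y)$. For the same reason, $f-g$
vanishes at $x^-$ and equals $u_y(y)$ at each successor $y$ of $x$. So the series
defining $P(f-g)(x)$ is, term by term, $\sum_{y:\,y^-=x}Pu_y(x)$.
\end{proof}

To state the inversion formula in the form of \cite{PW1}, put $F(x,y)=G(x,y)/G(y,y)$.

\begin{thm}\label{thm:general}
Let $\la$ be admissible. The $\la$-harmonic functions are exactly the Poisson transforms
$$
h(x)=\int_{\partial T}K(x,\xi|\la)\,d\nu(\xi)
$$
of distributions $\nu$. The distribution is unique: $\nu(\partial T)=h(o)$, and
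\begin{equation}\label{eq:inverse}
\nu(\partial T_y)=F(o,y)\,\frac{h(y)-F(y,y^-)\,h(y^-)}{1-F(y^-,y)\,F(y,y^-)}
\qquad\text{for }y\ne o\,.
\end{equation}
\end{thm}

\begin{proof}
Every function $h:T\to\C$ has a unique expansion
$$
h=\sum_{y\in T}c(y)\,D_y\,.
$$
Indeed, the equations $h(x)=\sum_{y\in\pi(o,x)}c(y)D_y(x)$ determine the numbers $c(x)$
one after the other, because $D_x(x)\ne0$.

If $y^-=x$, then $D_y(x)=0$, and \eqref{eq:dipole} gives $PD_y(x)=1/G(o,x)$. By Lemma
\ref{lem:termwise}, $h\in\Dom$ if and only if $\sum_{y:\,y^-=x}|c(y)|<\infty$ for all
$x$. In that case, by \eqref{eq:dipole} again,
$$
(\la I-P)h(x)=\frac{1}{G(o,x)}\biggl(c(x)-\sum_{y:\,y^-=x}c(y)\biggr).
$$
So $h$ is $\la$-harmonic if and only if $c$ is a distribution. In view of
\eqref{eq:transform}, this proves the representation, its converse and its uniqueness.

It remains to write down the coefficients. Clearly $c(o)=h(o)$. Let $x=y^-$. Apart from
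$D_y\,$, each dipole that contributes to $h(x)$ or $h(y)$ is a multiple of $G(\cdot,o)$
on $\{x,y\}$. Hence
\begin{equation}\label{eq:coeff}
c(y)\,D_y(y)=h(y)-\frac{G(y,o)}{G(x,o)}\,h(x)\,.
\end{equation}
The equation $D_y(x)=0$ says that $G(o,y)/G(o,x)=G(x,y)/G(x,x)$. By symmetry, the
quotient in \eqref{eq:coeff} is therefore $F(y,x)$. By the same equation,
$$
D_y(y)=\frac{G(y,y)}{G(o,y)}-\frac{G(y,x)\,G(x,y)}{G(x,x)\,G(o,y)}
=\frac{1-F(x,y)F(y,x)}{F(o,y)}\,.
$$
Dividing \eqref{eq:coeff} by this non-zero number gives \eqref{eq:inverse}.
\end{proof}

\begin{rmk}\label{rmk:wronskian}
Since $D_y(y)=1/\bigl(p(x,y)G(o,x)\bigr)$ by \eqref{eq:cut}, one can also write
\eqref{eq:coeff} as a Wronskian,
$$
\nu(\partial T_y)=\mm(x)\,p(x,y)\,\bigl(G(x,o)\,h(y)-G(y,o)\,h(x)\bigr)\,,\qquad x=y^-,
$$
which corresponds to the inversion formula of \cite{AS}. With this in place of
\eqref{eq:inverse}, the proof works for every $\la\in\res(P)$ at which $G(o,\cdot)$ has no
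zero, that is, whenever the Martin kernel is defined. \hfill$\square$
\end{rmk}

\section{Transitive group actions}\label{sec:invariance}

Suppose that a group of automorphisms $\gamma$ of $T$ acts transitively on the vertices,
and that $p(\gamma x,\gamma y)=p(x,y)$ for all $x,y$ and $\gamma$. Then $\mm\circ\gamma$
is a constant multiple of $\mm$. So $f\mapsto f\circ\gamma$ is a bounded invertible
operator on $\ell^2(T,\mm)$, and it commutes with $P$. It follows that $G(x,x|\la)$ does
not depend on $x$.

The next result is \cite[Thm.~4.6]{PW1}. There it is proved, following \cite{FiSt}, by
tracking branches of square roots near a zero of the Green function. The first step
below, which singles out a neighbour $w$, is also in \cite[\S 2]{PW1}.

\begin{thm}\label{thm:nonzero}
If $\la\in\res(P)$ and $G(y,y|\la)=0$ for all $y\in T$, then $\la=0$. Consequently, in
the transitive case every non-zero $\la\in\res(P)$ is admissible.
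\end{thm}

\begin{proof}
Fix $x$. As $G(y,y)=0$, Lemma \ref{lem:cut} with $v=y$ reads
\begin{equation}\label{eq:zero}
G(y,w)\bigl(1+p(x,y)\,G(y,x)\bigr)=0\qquad\text{for }y\sim x\text{ and }w\notin T_{x,y}\,.
\end{equation}
The choice $w=x$ shows that $p(x,y)G(y,x)\in\{0,-1\}$ for all $y\sim x$. By
\eqref{eq:green}, these numbers add up to $\la G(x,x)-1=-1$. Hence $x$ has exactly one
neighbour $w$ with $G(w,x)\ne0$.

For every other neighbour $y$ of $x$, \eqref{eq:zero} now gives $G(y,w)=0$. Also
$G(w,w)=0$. Thus $G(\cdot,w)$ vanishes at all neighbours of $x$, and \eqref{eq:green}
yields $\la\,G(x,w)=0$. But $G(x,w)\ne0$ by symmetry.
\end{proof}

\section{The representation of $\la$-polyharmonic functions}\label{sec:poly}

We drop the group, and fix $\la\in\res^*(P)$. A function $f$ is
\emph{$\la$-polyharmonic of order $n$} if $(\la I-P)^nf=0$, where each of the $n$
functions to which $P$ is applied has to lie in $\Dom$. These functions form a vector
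space. A superscript $(r)$ on $K$ or $D_y$ will denote the $r$-th derivative with respect
to $\la$. For a distribution $\nu$, put
$$
H_r\nu=\int_{\partial T}K^{(r)}(\cdot,\xi|\la)\,d\nu(\xi)\,.
$$

\begin{pro}\label{pro:derive}
For $r\ge1$, the function $H_r\nu$ is well defined and lies in $\Dom$, and
$$
(P-\la I)H_r\nu=r\,H_{r-1}\nu\,.
$$
\end{pro}

\begin{proof}
The resolvent is analytic on $\res(P)$. So each $D_y$ is an analytic
$\ell^2(T,\mm)$-valued function on some neighbourhood of $\la$, which may depend on $y$.
Throughout that neighbourhood, $D_y$ satisfies \eqref{eq:dipole}, and it vanishes outside
$T_y$ because \eqref{eq:cut} holds on all of $\res(P)$. Since $P$ and the point
evaluations are continuous on $\ell^2(T,\mm)$, we may differentiate. Thus
$D_y^{(r)}\in\ell^2(T,\mm)$ vanishes outside $T_y\,$, and
$$
(\la I-P)D_y^{(r)}+r\,D_y^{(r-1)}=a(y)\,\de_y-a(y^-)\,\de_{y^-}\,,\quad\text{where}\quad
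a(y)=\frac{d^r}{d\la^r}\,\frac{1}{G(o,y|\la)}\,.
$$
Differentiating the finite sum \eqref{eq:telescope} gives
$H_r\nu=\sum_y\nu(\partial T_y)D_y^{(r)}$. If $y^-=x$, the last display shows that
$PD_y^{(r)}(x)=a(x)$, whichever successor $y$ is taken. By the absolute convergence in
\eqref{eq:add}, Lemma \ref{lem:termwise} applies. So $H_r\nu\in\Dom$, and
\[
(\la I-P)H_r\nu(x)+r\,H_{r-1}\nu(x)
=a(x)\biggl(\nu(\partial T_x)-\sum_{y:\,y^-=x}\nu(\partial T_y)\biggr)=0\,.\qedhere
\]
\end{proof}

This is \cite[Prop.~5.1]{PW1}, with a sign corrected that does not affect its
consequences. From here on, the induction is that of \cite[Thm.~5.3]{PW1}.

\begin{thm}\label{thm:poly}
Let $\la\in\res^*(P)$ and $n\ge1$. The formula
$$
f(x)=\sum_{r=0}^{n-1}\int_{\partial T}K^{(r)}(x,\xi|\la)\,d\nu_r(\xi)
$$
defines a bijection from the $n$-tuples $(\nu_0\,,\dots,\nu_{n-1})$ of distributions onto
the $\la$-polyharmonic functions $f$ of order $n$.
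\end{thm}

\begin{proof}
The case $n=1$ is Theorem \ref{thm:general}. Let $n\ge2$. If $f=\sum_{r<n}H_r\nu_r\,$,
then Proposition \ref{pro:derive} and the $\la$-harmonicity of each $H_0\nu_r$ give
\begin{equation}\label{eq:top}
(P-\la I)^{n-1}f=(n-1)!\;H_0\nu_{n-1}\,.
\end{equation}
So $f$ is $\la$-polyharmonic of order $n$, and it determines $\nu_{n-1}$ by Theorem
\ref{thm:general}. By induction, $f-H_{n-1}\nu_{n-1}$ determines the remaining
distributions.

Conversely, let $f$ be $\la$-polyharmonic of order $n$. Then $(P-\la I)^{n-1}f$ is
$\la$-harmonic, so \eqref{eq:top} holds for some distribution $\nu_{n-1}\,$. By
Proposition \ref{pro:derive}, $f-H_{n-1}\nu_{n-1}$ is $\la$-polyharmonic of order $n-1$,
and the induction hypothesis provides $\nu_0\,,\dots,\nu_{n-2}\,$.
\end{proof}

\end{document}
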